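# Hyperquadratic L-groups by characteristic vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banagl and Ranicki computed the hyperquadratic L-groups of all $r$-even rings, with their boundary maps, and deduced Cappell's groups $\mathrm{UNil}_*(\mathbb Z;\mathbb Z,\mathbb Z)$. Their proof goes through Weiss's theory of chain bundles. We give a short direct proof of the full theorem, using only forms, formations and one algebraic surgery.

## 1. The theorem

Let $A$ be a commutative ring with the identity involution, in which $2$ is not a zero divisor. Its projective quadratic, symmetric and hyperquadratic L-groups form an exact sequence
$$\cdots\to L_n(A)\to L^n(A)\xrightarrow{J}\widehat L^n(A)\xrightarrow{\partial}L_{n-1}(A)\to L^{n-1}(A)\to\cdots.\tag{1}$$

Let $\Lambda=\widehat H^0(\mathbb Z/2;A)$. This is the group $A/2$ with the module structure $a\cdot h=a^2h$. We assume that $A$ is *$r$-even*: $\Lambda$ is free over $A/2$, on the classes of elements $x_1,\dots,x_r\in A$. Put $X=\mathrm{diag}(x_1,\dots,x_r)$.

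Let $\mathrm{Quad}\subset\mathrm{Sym}\subset M_r(A)$ denote the symmetric matrices with even diagonal and all symmetric matrices. Write $M\equiv M'$ if $M-M'\in\mathrm{Quad}$. Define
$$\Gamma_{-1}=\frac{\mathrm{Sym}}{\mathrm{Quad}+\{S-SXS: S\in \mathrm{Sym}\}},\qquad
\Gamma_0=\frac{\{M\in\mathrm{Sym}: M\equiv MXM\}}{4\,\mathrm{Quad}+\{2(N+N^t)-4N^tXN: N\in M_r(A)\}},$$
$$\Gamma_1=\frac{\{N\in M_r(A): N+N^t\in2\,\mathrm{Sym},\ \tfrac12(N+N^t)\equiv N^tXN\}}{2M_r(A)},\qquad \Gamma_2=0 .$$

**Theorem 1** (Banagl–Ranicki [BR]). *The groups $L^n(A)$ and $\widehat L^n(A)$, $n\ge0$, are 4-periodic. Reading degrees modulo 4, we have $\widehat L^n(A)\cong\Gamma_n$ for $n=-1,0,1,2$. The boundary map $\partial$ sends*

- *$M\in\Gamma_{-1}$ to the skew-quadratic form $\Big(A^r\oplus A^r,\begin{pmatrix}M&1\\0&X\end{pmatrix}\Big)$;*
- *$M\in\Gamma_0$ to the formation $\Big(H_-(A^r);A^r,\operatorname{im}\begin{pmatrix}1-XM\\M\end{pmatrix}\Big)$, where $H_-$ is the hyperbolic skew-quadratic form;*
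- *$N\in\Gamma_1$ to the quadratic form on $A^r\oplus A^r$ whose symmetrization is*
$$K_N=\begin{pmatrix}\frac12(N+N^t)-N^tXN&1-2N^tX\\1-2XN&-4X\end{pmatrix}.$$

The statement differs in two details from the introduction to the arXiv version of [BR].

- The factor $4$ before $N^tXN$ in $\Gamma_0$ is omitted there. It appears in their computation, and is needed already for $A=\mathbb Z$.
- They write $1-2NX$ for the upper right entry of $K_N$. This agrees with ours for symmetric $N$, and every class in $\Gamma_1$ has a symmetric representative.

Section 7 derives the other theorems of that introduction, including the computation of UNil.

### Previous work

Ranicki [R80] computed $\widehat L^*(\mathbb Z)$. The proof of Theorem 1 in [BR] has three stages.

1. Weiss [W] identifies the periodic hyperquadratic L-groups with the twisted Q-groups of a universal chain bundle. These are relative homotopy groups of a nonadditive map of simplicial abelian groups.
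2. Connolly and Ranicki [CR] reduce this unbounded bundle to a two-term piece.
3. Banagl and Ranicki compute the twisted Q-groups of that piece, using relative twisted Q-groups and a twisted Thom construction.

Connolly and Davis [CD] computed $\mathrm{UNil}_*(\mathbb Z)$ using linking forms. For $r=1$, Dotto, Moi and Patchkoria [DMP] obtain the corresponding groups in real topological cyclic homology. The passage from there to L-theory is a theorem of Harpaz, Nikolaus and Shah announced in [DMP].

### What is new

The contribution is the proof, which uses none of the three stages, no linking forms and no trace methods. Its inputs are the definitions and general facts of algebraic surgery listed in Section 2. One surgery lemma gives periodicity and degrees $1$ and $2$. Degrees $0$ and $-1$ reduce to linear algebra. In particular, $\Gamma_0$ appears directly as a group of Gram matrices, so there is no extension problem.

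Several ideas are borrowed. The degree $0$ invariant generalizes van der Blij's [vdB], and characteristic elements are also used in [CD]. The degree $-1$ invariant is the generalized Arf invariant of [Cl, Ba, BR]. Pushing a symmetric structure forward along its Wu class is a low-dimensional form of Weiss's idea. Surgery on a resolution of $\Lambda$ is used in [BR] to prove periodicity.

## 2. Conventions and standard facts

Forms live on finitely generated projective modules, and $f^t$ is the dual of $f$. A symmetric form $\Phi$ on $V$ defines a linear map $V\to\Lambda$, $y\mapsto\Phi(y,y)$. The form is *even* if this map is zero. We write $\Phi\equiv\Phi'$ if $\Phi-\Phi'$ is even.

Since $2$ is not a zero divisor, even forms are the same as quadratic forms. For the same reason skew-symmetric forms are alternating, so they admit skew-quadratic refinements. Nonsingular skew-symmetric forms are called *symplectic*. Every lagrangian of a symplectic form has a lagrangian complement.

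The linear map
$$p:A^r\to\Lambda,\qquad p(y)=y^tXy,$$
is onto with kernel $2A^r$. Thus $B=(A^r\xrightarrow{2}A^r)$, in degrees $1,0$, resolves $\Lambda$. Every linear map from a projective module to $\Lambda$ lifts through $p$, uniquely modulo $2$.

The map $N\mapsto N^tXN$ is additive modulo $\mathrm{Quad}$. Hence the $\Gamma_n$ are groups, and the denominator of $\Gamma_0$ is
$$R=\{2(N+N^t)+4S:\ S\equiv N^tXN\}.$$

We use the language of [R80]. An $n$-dimensional symmetric complex $(C,\phi)$ lies, up to equivalence, in degrees $0,\dots,n$. Its structure $\phi\in Q^n(C)$ is represented by chains $\phi_s\in(C\otimes C)_{n+s}$, $s\geq 0$, satisfying
$$d\phi_s=\pm(\phi_{s-1}+(-1)^sT\phi_{s-1}),\qquad \phi_{-1}=0,$$
where $T$ is the signed transposition. Its *Wu class* is
$$v:H^n(C)\to\Lambda,\qquad v(y)=\phi_n(y,y).$$
The complex is *even* if $v=0$. Symmetrizations of quadratic complexes are even.

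Dropping the restriction on degrees gives the periodic version of (1), which is its colimit under double skew-suspension. The periodic $\widehat L^n$ is the cobordism group of symmetric Poincaré pairs with quadratic boundary.

We need five standard facts. Each is a special case of a statement valid over every ring with involution.

**(F1) Pairs** [R80, §3]. An $n$-dimensional Poincaré pair $D$ has a Thom complex $C=D/\partial D$. Up to homotopy equivalence, this identifies Poincaré pairs with *connected* symmetric complexes, those for which $\phi_0:H^n(C)\to H_0(C)$ is onto. The Wu class of $D$ is by definition that of $C$. By the formula for the Thom structure, its composite with $H^{n-1}(\partial D)\to H^n(C)$ is the Wu class of $\partial D$.

**(F2) Surgery** [R80, §4]. Let $(C,\phi)$ be connected of dimension $n\ge1$. Suppose $c:C\to B$ is onto on $H_0$ and $c^{\%}\phi=0$ in $Q^n(B)$. Surgery gives a connected $n$-dimensional complex $(C',\phi')$ with the same boundary up to homotopy equivalence, where
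$$C'_i=C_i\oplus B_{i+1}\oplus B^{n+1-i}.$$
If $C$ is Poincaré, then $C'$ is cobordant to it. We need only the top part of the surgery formulas: on $C'^n=C^n\oplus B_1$,
$$\phi'_n=\phi_n\oplus0,\qquad d^*(y,u)=\pm c\phi_0^ty\pm2u\in C'^{\,n+1}=B_0.\tag{2}$$

**(F3) Suspension** [R80, §4]. Let $L^n_{\rm ev}$ be the cobordism group formed from even complexes and even pairs. For $n\geq0$ and $\epsilon=\pm1$, skew-suspension gives isomorphisms
$$L_n(A,\epsilon)\cong L_{n+2}(A,-\epsilon),\qquad L^n(A,\epsilon)\cong L^{n+2}_{\rm ev}(A,-\epsilon).$$
For $n=-1,-2$ these are the definitions of the left sides. The Wu class of a skew-symmetric complex takes values in $\{a:2a=0\}=0$, so over our $A$ all skew-symmetric complexes and pairs are even.

**(F4) Forms and formations** [R80, §§2, 5; R81, §1.6].

(a) In dimensions $0$ and $1$, the symmetric, even and quadratic L-groups are the Witt groups of nonsingular forms and formations of the corresponding kind. For our $A$ this gives $L_i(A)=L^i_{\rm ev}(A)$ for $i=0,1$.

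(b) A formation is *trivial* if its lagrangians are complementary. A null-cobordant symplectic formation is stably the boundary of a symmetric form. That is, after adding a trivial formation, its lagrangians have a common lagrangian complement. Likewise, a null-cobordant $(-1)$-dimensional quadratic Poincaré complex in degrees $0,-1$ has a null-cobordism concentrated in degree $0$. Both statements come from surgery below the middle dimension.

(c) A nonsingular symmetric form $(E,\Phi)$ with a lagrangian $F$ and a sublagrangian $G$ defines a $1$-dimensional Poincaré pair with boundary $G^\perp/G$. Its Thom complex has cochains $G\to E/F$. The Wu class is $y\mapsto\Phi(y,y)$, and $\phi_0:H^1\to H_0$ is induced by $y\mapsto\pm\Phi(y,-)|_G$.

**(F5) Gluing** [R80, §3; R81, §1.7]. Suppose $D$ represents a class in $\widehat L^n$ and $D'$ is a quadratic null-cobordism of $\partial D$. Then $[D]=J(D\cup-D')$. A lagrangian is a null-cobordism of a form, and the union of two lagrangians is the corresponding formation.

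Orientation conventions affect $\partial$ only by an overall sign in each degree. This matters only in degree $0$, where Section 5 fixes the convention.

## 3. Surgery on the Wu class

Let $D$ be a symmetric Poincaré pair of dimension $n\ge1$, with Thom complex $(C,\phi)$. By duality its Wu class is a map $H_0(D)\to\Lambda$. By (F1), this map restricts to the Wu class of $\partial D$.

Suppose $\partial D$ is even, possibly zero. Then the Wu class factors through $H_0(C)$. Since $B$ resolves $\Lambda$, there is a chain map $c:C\to B$, unique up to homotopy, with
$$v=c_*\phi_0:H^n(C)\to H_0(B)=\Lambda.\tag{3}$$
Define
$$I(D)=c^{\%}\phi\in Q^n(B).$$
This is additive under direct sums, and is zero if $D$ is even.

**Lemma 2.**

1. *If $D$ is closed and null-cobordant, then $I(D)=0$.*
2. *If $D'$ is an even pair with the same boundary as $D$, then $I(D\cup-D')=I(D)$.*
3. *If $I(D)=0$, then $\partial D$ bounds an even pair. If in addition $D$ is closed, it is cobordant to an even complex.*

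*Proof.* (1) The Wu class extends over a null-cobordism $W$. Hence $c$ factors up to homotopy through $W$, and $\phi$ maps to zero in $Q^n(W)$.

(2) Put $E=D\cup-D'$. The inclusion $D\to E$ is dual to the collapse $q:E\to D/\partial D$, which preserves the symmetric structures. So the Wu class of $E$ restricts to that of $D$. Similarly it restricts to zero on $D'$. The images of $H_0(D)$ and $H_0(D')$ generate $H_0(E)$. Thus $cq$ satisfies (3) for $E$, and the claim follows.

(3) Consider the Poincaré complex with $A^r$ in degrees $0$ and $n$, zero differential, hyperbolic $\phi_0$, and $\phi_n=X$. Projection onto its degree $0$ part is a null-cobordism, and its Wu class is $p$. Adding it to $D$, we may assume that $c$ is onto on $H_0$.

Now do surgery on $c$. If $(y,u)\in C'^n$ is a cocycle, then (2) and (3) give
$$v'(y,u)=v(y)=c_*\phi_0(y)=p(\pm2u)=0.$$
Here we used that $\phi_0$ and $\phi_0^t$ agree up to sign on cohomology. So $C'$ is even. ∎

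**Lemma 3.** *We have $Q^n(B)=0$ for $n\ge2$, and*
$$Q^1(B)=\{N:N+N^t\in2\,\mathrm{Sym}\}/2M_r(A).$$
*Here $N$ is the component $B^1\to B_0$ of $\phi_0$, and $\phi_1=\pm\frac12(N+N^t)$.*

*Proof.* The complex $B\otimes B$ lies in degrees $0,1,2$, and its top differential is injective. This proves the first claim.

For $n=1$, the equation $d\phi_0=0$ says that the two components of $\phi_0$ are $N$ and $-N$. The next equation says $2\phi_1=\pm(N+N^t)$. The last says that $\phi_1$ is symmetric, which is then automatic. The boundaries are exactly the cycles with $N\in2M_r(A)$. ∎

### Periodicity

By Lemmas 2(3) and 3, the map $L^n_{\rm ev}(A)\to L^n(A)$ is surjective for $n\ge2$ and injective for $n\ge1$. By (F3), all skew-suspension maps $L^n(A,\epsilon)\to L^{n+2}(A,-\epsilon)$ with $n\geq0$ are therefore isomorphisms.

So $L^n(A)$ agrees with its periodic version for $n\ge-2$. By the five lemma, so does $\widehat L^n(A)$ for $n\ge0$. From now on we use the periodic groups and omit $A$. The groups $L^{-2}$ and $L^{-1}$ are the Witt groups of symplectic forms and formations.

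### Degree 2

Every symplectic form has a quadratic refinement, so $L_2\to L^2$ is onto. We have just shown that $L_1=L^1_{\rm ev}\to L^1$ is injective. By (1), $\widehat L^2=0$.

### The remaining degrees

In each remaining degree we specify *cycles* $z$, closed under direct sum, with an additive class $[z]\in\widehat L^n$ and an additive invariant $I(z)\in\Gamma_n$. We check three conditions.

- **(A)** Every element of $J(L^n)$ is some $[z]$, and every element of $\ker(L_{n-1}\to L^{n-1})$ is some $\partial[z]$.
- **(B)** Every element of $\Gamma_n$ is $I(z)$ for a cycle with the boundary stated in Theorem 1.
- **(C)** $[z]=0$ if and only if $I(z)=0$.

These imply the theorem. By (A) and (1), every class is some $[z]$. Given $z$ and $z'$, choose $z''$ with $[z'']=-[z]$. By (C), $I(z'')=-I(z)$. Applying (C) to $z'\oplus z''$ shows that $[z]=[z']$ if and only if $I(z)=I(z')$. With (B), the rule $[z]\mapsto I(z)$ is the required isomorphism.

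## 4. Degree 1

A cycle is a $1$-dimensional symmetric Poincaré pair $D$ whose boundary is a quadratic form, that is, an even form. Let $N$ represent $I(D)\in Q^1(B)$. Precomposing (3) with $c^*$ gives
$$y^t\tfrac12(N+N^t)y=p(Ny)\quad\text{in }\Lambda.$$
Hence $I(D)\in\Gamma_1$.

**(A)** Closed complexes are cycles, and an even form that is zero in $L^0$ bounds a cycle.

**(B)** Let $N$ represent an element of $\Gamma_1$, and put $S=\frac12(N+N^t)$. On $E=(A^r)^4$, with coordinates $y_1,\dots,y_4$, take
$$\Phi=\begin{pmatrix}S&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}-X&1\\1&0\end{pmatrix},\qquad
w=\begin{pmatrix}2\\-N\\0\\-1\end{pmatrix}:A^r\to E.$$
Then $w^t\Phi=(N,\,2,\,-1,\,0)$ and $w^t\Phi w=0$. So $G=\operatorname{im}w$ is a sublagrangian. Also $F=\{y_1=y_3=0\}$ is a lagrangian.

Identify $G^\perp/G$ with $\{y_3=Ny_1+2y_2,\ y_4=0\}$. Its form is
$$\begin{pmatrix}S&1\\1&0\end{pmatrix}-\begin{pmatrix}N^t\\2\end{pmatrix}X\begin{pmatrix}N&2\end{pmatrix}=K_N,$$
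which is even. By (F4c) we obtain a cycle $D$ with boundary $K_N$.

The cochain complex $G\to E/F$ is $\binom20:A^r\to A^r\oplus A^r$. Let $c^*$ be the identity in degree $0$ and the first inclusion in degree $1$. Since $S\equiv N^tXN$, we have in $\Lambda$
$$\Phi(y,y)=p(Ny_1)+p(y_3)=p(w^t\Phi y).$$
This is (3). Modulo $2$, the map $c\phi_0c^*$ is the first block of $w^t\Phi$. Hence $I(D)=N$.

**(C)** Suppose that $[D]=0$ or $I(D)=0$. In either case $\partial D$ is zero in $L_0=L^0_{\rm ev}$; in the second case this is Lemma 2(3). Glue in a $1$-dimensional quadratic null-cobordism to obtain a closed complex $E$. By (F5) and Lemma 2(2),
$$[D]=J(E),\qquad I(D)=I(E).$$
Since $L_1=L^1_{\rm ev}$, we have $J(E)=0$ exactly when $E$ is cobordant to an even complex. By Lemma 2(1) and (3), this holds exactly when $I(E)=0$.

## 5. Degree 0

Let $(V,\Phi)$ be a symmetric form, possibly singular. Call $w:A^r\to V$ *characteristic* if
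$$\Phi(y,y)=p(w^t\Phi y)\quad\text{in }\Lambda\text{ for all }y\in V.$$
Equivalently, $\Phi\equiv\Phi wXw^t\Phi$. For $A=\mathbb Z$ and $X=1$, this is the usual notion of a characteristic vector.

A cycle is $z=(V,\Phi,w,Z)$, where $w$ is characteristic and $Z\equiv wXw^t$ is a symmetric form on $V^*$. When $Z$ is not specified, take $Z=wXw^t$. The sum of two cycles has data $\Phi\oplus\Phi'$, $\binom w{w'}$ and $Z\oplus Z'$.

The Gram matrix $M=w^t\Phi w$ satisfies $M\equiv MXM$. Define $I(z)=M\in\Gamma_0$.

### Nonsingular forms

If $\Phi$ is nonsingular, a characteristic $w$ exists and is unique modulo $2$, because $w^t\Phi$ is a lift of $y\mapsto\Phi(y,y)$ through $p$. Replacing $w$ by $w+2u$ changes the Gram matrix by
$$2(N+N^t)+4u^t\Phi u,\qquad N=w^t\Phi u.$$
This lies in $R$, because $u^t\Phi u\equiv N^tXN$. So $I(\Phi)\in\Gamma_0$ is well defined.

If $\Phi$ has a lagrangian $F$, choose the lift to factor through $V/F$. Then $w$ takes values in $F^\perp=F$, so $I(\Phi)=0$. If $\Phi$ is even, take $w=0$. Thus $I$ is a homomorphism on $L^0$ that kills the image of $L_0$. By (1),
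$$J(\Phi)=0\ \Longrightarrow\ I(\Phi)=0.\tag{4}$$

Every element of $R$ is the Gram matrix of a nonsingular cycle with a lagrangian. Indeed, for $S\equiv N^tXN$, take
$$z_{N,S}:\qquad\Phi=\begin{pmatrix}0&1\\1&S\end{pmatrix},\quad w=\begin{pmatrix}N^t\\2\end{pmatrix},\quad w^t\Phi w=2(N+N^t)+4S.$$

### The class of a cycle

Given a cycle $z$, put $b=1-Z\Phi$. The form $\Phi b=\Phi-\Phi Z\Phi$ is even. The symplectic shear $(y,\eta)\mapsto(y-Z\eta,\eta)$ of $V\oplus V^*$ takes the graph of $\Phi$ to $\operatorname{im}\binom b\Phi$. Hence
$$\Theta(z)=\Big(H_-(V);V,\operatorname{im}\begin{pmatrix}b\\\Phi\end{pmatrix}\Big)$$
is a nonsingular skew-quadratic formation.

We now write structures as bilinear forms on the dual complexes. Then a null-cobordism maps *to* its boundary, and a union is a homotopy fibre product carrying the difference of the two null-homotopies.

The quadratic Poincaré complex of $\Theta(z)$ is
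$$Y=(V\xrightarrow{\Phi}V^*)\quad\text{in degrees }1,0.$$
Its structure consists of the pairing $\beta(y,\eta)=\eta(by)$ and a choice of $\theta$ with $\theta+\theta^t=\Phi b$. We regard this choice as part of $z$.

Let $U$ be a module in degree $0$, with a map $j:U\to V^*$ and a symmetric form $\sigma$. The structure on $Y$ restricts to zero on $U$ for degree reasons. So $(U,j,\sigma)$ is a symmetric pair with boundary $Y$, and it refines to a quadratic pair if $\sigma$ is even.

To compute with this pair, replace $U$ by the equivalent complex
$$\widetilde U=\Big(V\xrightarrow{\ d=\binom10\ }V\oplus U\Big).$$
It maps to $Y$ by the identity in degree $1$ and by $f=(\Phi\ \ j)$ in degree $0$. The form $\sigma$ extends uniquely to a symmetric null-homotopy $\lambda$ of the pulled-back pairing, meaning that $\lambda(dy,u)=-\beta(y,fu)$. Explicitly,
$$\lambda=\begin{pmatrix}-\Phi b&-b^tj\\-j^tb&\sigma\end{pmatrix}.$$
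Put
$$E=f^tZf-\lambda=\begin{pmatrix}\Phi&j\\j^t&j^tZj-\sigma\end{pmatrix}.$$

The homotopy fibre of $U\to Y$ is the complex $f:V\oplus U\to V^*$. Its duality map to $U^*$ is the second row of $\lambda$. So the pair is Poincaré exactly when
$$\begin{pmatrix}\Phi&j\\-j^tb&\sigma\end{pmatrix}$$
is invertible. By a row operation, this holds exactly when $E$ is invertible.

For $(U,j,\sigma)=(V^*,1,Z)$ we get $E=\begin{pmatrix}\Phi&1\\1&0\end{pmatrix}$, which is invertible. Define $[z]\in\widehat L^0$ to be the class of this Poincaré pair. It is additive, and $\partial[z]=\Theta(z)$.

Now let $(U,j,\sigma)$ be any triple with $\sigma$ even and $E$ invertible. Since $V^*\oplus\widetilde U\to Y$ is degreewise onto, the union of the two pairs is the ordinary fibre product. This is $V\oplus U$ in degree $0$, with the form $f^tZf-\lambda=E$. Moreover $\lambda$ is even, so $E\equiv f^twXw^tf$. This says that $\binom w0$ is characteristic for $E$, and its Gram matrix is $w^t\Phi w$. With (F5) we obtain
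$$\sigma\text{ even and }E\text{ invertible}\quad\Longrightarrow\quad[z]=J(E),\quad I(z)=I(E).\tag{5}$$

### The three conditions

**(A)** If $\Phi$ is nonsingular, (5) with $U=0$ gives $[z]=J(\Phi)$.

Let $(K,\mu;F,G)$ be a skew-quadratic formation that is zero in $L^{-1}$. By (F4b) we may assume that $F$ and $G$ have a common complement which is a lagrangian of the symplectic form. Then we can write $K=V\oplus V^*$, with $F=V$ and $G$ the graph of a symmetric form $\Phi$.

The quadratic function $\mu:K\to\Lambda$ is linear on $V^*$. Hence
$$\mu(y,\eta)=\eta(y)+p(w^t\eta)$$
for some $w:A^r\to V$. The condition $\mu|_G=0$ says that $w$ is characteristic. The shear above identifies the given formation with $\Theta(V,\Phi,w)$.

**(B)** The cycle $(A^r,M,1,X)$ has invariant $M$ and the required boundary.

**(C)** Suppose $[z]=0$. Then $Y$ is null-cobordant. By (F4b) it has a quadratic null-cobordism $(U,j,\sigma)$ in degree $0$. Now (5) and (4) give $I(z)=I(E)=0$.

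Conversely, suppose $I(z)=0$. The cycles $z_{N,S}$ have class zero, since they are nonsingular and have lagrangians. Add $z_{1,X}$ to make $w$ split injective. Then add a suitable $z_{N,S}$ to make $w^t\Phi w=0$.

Take $(U,j,\sigma)=(V^*,1,Z-wXw^t)$. Then $\sigma$ is even and
$$E=\begin{pmatrix}\Phi&1\\1&wXw^t\end{pmatrix}.$$
This matrix is invertible because $(wXw^t\Phi)^2=0$. In $E$, the submodule $P=\operatorname{im}\binom w0$ is a sublagrangian, so $E$ is Witt equivalent to $P^\perp/P$. That form is even, because $\binom w0$ is characteristic. By (5), $[z]=J(E)=0$.

## 6. Degree −1

A nonsingular skew-quadratic form is a symplectic form $(K,\omega)$ with a function $\mu:K\to\Lambda$ satisfying
$$\mu(ay)=a^2\mu(y),\qquad\mu(y+y')=\mu(y)+\mu(y')+\omega(y,y').$$
In this section a *lagrangian* is a lagrangian of $\omega$. It is *quadratic* if $\mu$ vanishes on it.

A cycle is such a form with a lagrangian, $z=(K,\mu,F)$. It defines $[z]\in\widehat L^{-1}$ with $\partial[z]=(K,\mu)$. By (F5),
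$$[z]=J(K;F,G)\quad\text{if $G$ is a quadratic lagrangian.}\tag{6}$$

### The Arf invariant

Choose a lagrangian complement $P$ of $F$, and identify it with $F^*$. The function $\mu$ is linear on $F$ and on $P$. Write $\mu|_F=pg$ and $\mu|_P=ph$, with $g:F\to A^r$ and $h:P\to A^r$. Define
$$I(z)=N^tXN\in\Gamma_{-1},\qquad N=hg^t.$$
Thus $\mu(g^ty)=y^tN^tXNy$. The class $I(z)$ is additive, and it is independent of the lifts $g$ and $h$ because they are unique modulo $2$. It is zero if $F$ is quadratic.

Any other lagrangian complement is the graph of a symmetric map $\chi:F^*\to F$, and
$$\mu(\eta+\chi\eta)=\mu(\eta)+\eta(\chi\eta)+p(g\chi\eta).$$
Put $\eta=g^ty$. We see that, modulo $\mathrm{Quad}$, changing the complement changes $N^tXN$ by
$$S-SXS,\qquad S=g\chi g^t.\tag{7}$$
So $I(z)$ is well defined.

Interchanging $F$ and $P$ replaces $N$ by $\pm N^t$. For $S=N+N^t$ we have $S-SXS\equiv N^tXN-NXN^t$. Hence
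$$I(K,\mu,F)=I(K,\mu,P)\quad\text{for complementary lagrangians }F,P.\tag{8}$$

### The three conditions

**(A)** Any symplectic formation $(K;F,G)$ admits a refinement $\mu$ vanishing on $G$, namely the hyperbolic one on $K=G\oplus G^*$. By (6), its image under $J$ is the class of a cycle.

A skew-quadratic form that is zero in $L^{-2}$ acquires a lagrangian after adding a hyperbolic form. So its class is the boundary of a cycle.

**(B)** Let $z_M$ be the form $\Big(A^r\oplus A^r,\begin{pmatrix}M&1\\0&X\end{pmatrix}\Big)$, with $F$ the second summand and $P$ the first. Take $g=1$. Then $\mu(g^ty)=y^tMy$, so $I(z_M)=M$.

**(C)** Suppose $[z]=0$. Adding cycles with quadratic lagrangians does not change $I(z)$. Since $\partial[z]=0$, after adding a hyperbolic form we may assume that $K$ has a quadratic lagrangian $G$.

By (6) and (1), the formation $(K;F,G)$ comes from $L_{-1}$. After adding a skew-quadratic formation, it is zero in $L^{-1}$. After adding a trivial one, $F$ and $G$ have a common lagrangian complement $P$, by (F4b). Now (8) gives
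$$I(K,\mu,F)=I(K,\mu,P)=I(K,\mu,G)=0.$$

Conversely, suppose $I(z)=0$. The cycle $z_0$ from (B) has class zero by (6), because its first summand is a quadratic complement. Adding $z_0$, we may assume that $g$ is split onto. Then every symmetric $S$ has the form $g\chi g^t$. By (7), we can choose $P$ so that $\mu$ vanishes on $\operatorname{im}g^t\subset P$.

Write $F=\ker g\oplus F_1$, so that $\operatorname{im}g^t=F_1^*$. Then $G=\ker g\oplus F_1^*$ is a quadratic lagrangian. The formation $(K;F,G)$ is the sum of a trivial formation and one whose two lagrangians coincide. It is therefore zero in $L^{-1}$, and (6) gives $[z]=0$.

This completes the proof of Theorem 1. ∎

## 7. Polynomial rings and UNil

Write $A_m=A/mA$. Assume that $2$ is not a zero divisor and that $a^2-a\in2A$ for every $a\in A$.

The arXiv version of [BR] describes its 1-even rings by this congruence. The congruence is in fact stronger than $r=1$, and it is needed below. For example, $\mathbb Z[e^{2\pi i/3}]$ has $r=1$ and $A_2=\mathbb F_4$, but $\Gamma_1=\mathbb F_2$.

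**Corollary 4** ([BR]). *For such a ring, the groups are as follows. In the last row $A$ is also assumed to be Dedekind.*

| $n \bmod 4$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $\widehat L^n(A)$ | $A_8$ | $A_2$ | $0$ | $A_2$ |
| $\widehat L^n(A[x])$ | $A_8\oplus A_4[x]\oplus A_2[x]^3$ | $A_2$ | $0$ | $A_2[x]$ |
| $\mathrm{UNil}_n(A;A,A)$ | $0$ | $0$ | $xA_2[x]$ | $A_4[x]\oplus A_2[x]^3$ |

*The map $L^0(A)\to A_8$ sends $\Phi$ to $\Phi(w,w)$, for any $w$ with $\Phi(y,y)-\Phi(y,w)\in2A$ for all $y$. The boundary maps are those of Theorem 1, with $X=1$ for $A$ and $X=\mathrm{diag}(1,x)$ for $A[x]$.*

*Proof.* The statements about $A$ are Theorem 1 and Section 5 with $r=1$ and $X=1$.

In $A_2[x]$ we have $(\sum a_ix^i)^2=\sum a_ix^{2i}$. So $A[x]$ is 2-even with basis $1,x$. The diagonal of $M-MXM$ modulo $2$ is given by the $A_2$-linear map
$$\tau:\mathrm{Sym}_2(A_2[x])\to A_2[x]^2,\qquad\begin{pmatrix}a&b\\b&c\end{pmatrix}\mapsto(a+a^2+xb^2,\ c+xc^2+b^2).$$

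Put $e_i=(x^i,0)$ for $i\ge0$ and $f_i=(0,x^{i-1})$ for $i\ge1$. Let $\mathcal T$ consist of the three families
$$e_{2i}-e_i\ \ (i\ge1),\qquad f_{2i}-f_i\ \ (i\ge1),\qquad f_i-e_i\ \ (i\text{ odd}).$$
Together with $e_0$ and the $e_i$ for odd $i$, these form an $A$-basis of $A[x]^2$.

The map $\tau$ kills $\mathrm{diag}(1,0)$. It takes the remaining monomial basis elements bijectively to the reductions of the elements of $\mathcal T$. Therefore
$$\Gamma_1=\ker\tau=A_2,\qquad\Gamma_{-1}=\operatorname{coker}\tau=A_2e_0\oplus\bigoplus_{i\text{ odd}}A_2e_i\cong A_2\oplus xA_2[x].$$

A representative of a class in $\Gamma_0$ reduces modulo $2$ to an element of $\ker\tau$. So its off-diagonal entry $b$ is even. The relation with $N=\begin{pmatrix}0&-b/2\\0&0\end{pmatrix}$ and $S=N^tXN$ makes it diagonal. The diagonal representatives form the group $Ae_0+2A[x]^2$.

If a relation $2(N+N^t)+4S$ is diagonal, then $N$ is symmetric modulo $2$. Every such $N$ occurs, because the off-diagonal entry of $S$ is unrestricted. The diagonal of the relation is $4$ times an arbitrary lift of $\tau(N)$. Thus
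$$\Gamma_0=\frac{Ae_0+2A[x]^2}{8A[x]^2+4\operatorname{span}_A\mathcal T}
\cong A_8\oplus\bigoplus_{i\text{ odd}}A_4\oplus\bigoplus_{\mathcal T}A_2
\cong A_8\oplus A_4[x]\oplus A_2[x]^3.$$

By the definitions of the invariants, the inclusion $A\to A[x]$ induces $a\mapsto\mathrm{diag}(a,0)$. Its image is the first summand in each case.

Finally, Connolly and Ranicki [CR] prove that $L_n(A[x])=L_n(A)\oplus\mathrm{UNil}_n(A;A,A)$, and that $L^n(A[x])=L^n(A)$ for Dedekind $A$. These results are used only here, as they are in [BR]. Comparing the sequences (1) for $A$ and $A[x]$ gives
$$\mathrm{UNil}_n(A;A,A)\cong\widehat L^{n+1}(A[x])/\widehat L^{n+1}(A),$$
which is the last row. ∎
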